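# Convex Optimization with Local Differential Privacy: Tight Bounds for Few Rounds in Fixed Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many users are needed to minimize a convex Lipschitz loss in a fixed dimension $d$, to excess risk $\alpha$, under $\varepsilon$-local differential privacy with $r$ rounds of interaction. For one round, Smith, Thakurta and Upadhyay (2017) gave a protocol with $\tilde O(\varepsilon^{-2}\alpha^{-(d+1)})$ users. The correct exponent was unknown, as was whether a number of rounds independent of $\alpha$ can reach the fully interactive bound $\Theta(\varepsilon^{-2}\alpha^{-2})$. We answer both questions. For $\varepsilon\le1$, the sample complexity is
$$\Theta\left(\varepsilon^{-2}\alpha^{-\max\{2,\,(d-1)/r\}}\right)$$
whenever $2r\neq d-1$, with constants depending only on $d$. When $2r=d-1$, there is an extra factor between $\log^{1/r}(1/\alpha)$ and $\log^2(1/\alpha)$. Hence $\lceil d/2\rceil$ rounds are necessary and sufficient to match unlimited interaction. In our algorithm each user sends one bit. Our lower bound applies to arbitrary protocols and already holds for least absolute deviation regression.

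## 1 Introduction

In the local model of differential privacy (LDP) (Kasiviswanathan et al., 2011), users randomize their data before an analyzer sees it. Each round of interaction requires waiting for many devices, so protocols with few rounds are strongly preferred. Optimization methods, however, are usually iterative.

We study this conflict for Stochastic Convex Optimization (SCO). Each of $n$ users holds an independent sample from an unknown distribution $P$. The parameter space $\mathcal W\subset\mathbb R^d$ is compact and convex with diameter at most $1$. The loss $\ell(w,z)$ is convex and $1$-Lipschitz in $w$. With $\mathcal L(w,P)=\mathbb E_{z\sim P}\,\ell(w,z)$, the goal is to find $\hat w\in\mathcal W$ whose *excess risk* $\mathcal L(\hat w,P)-\min_{w\in\mathcal W}\mathcal L(w,P)$ is at most $\alpha$. Other diameters and Lipschitz constants follow by scaling. Throughout, $0<\varepsilon\le1$, and asymptotic notation hides factors that depend only on $d$.

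The main known results are as follows.

- With *unlimited interaction*, $\Theta(\varepsilon^{-2}\alpha^{-2})$ users are necessary and sufficient (Duchi et al., 2013; Joseph et al., 2019).
- With *one round*, $\tilde O(\varepsilon^{-2}\alpha^{-(d+1)})$ users suffice (Smith et al., 2017). Wang et al. (2020) lower the exponent for losses with bounded higher derivatives.
- With *several rounds*, the batched algorithms of Duchi et al. (2018), which work from noisy oracle answers, nearly reach the sequential rate in $O(d\log\log n)$ rounds.

The lower bounds of Smith et al. (2017) and Duchi et al. (2018) cover only algorithms that inspect each loss near a query point. For arbitrary one-round protocols, Dagan and Feldman (2020) proved a lower bound of $\exp(\min\{d,1/\alpha\}^{\Omega(1)})$, and they asked what a small number of rounds can achieve. Their bound concerns high dimension and stops growing with $1/\alpha$ when $d$ is fixed. To our knowledge, nothing ruled out a one-round protocol with $O(\varepsilon^{-2}\alpha^{-2})$ users in every fixed dimension.

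The question of Smith et al. (2017), how much interaction locally private convex optimization requires, was therefore open in fixed dimension.

### 1.1 Our Contributions

We determine the optimal exponent for every $d$ and every number of rounds $r$. The first result is an algorithm.

**Theorem 1.** *Let $d,r\ge1$ and $\alpha,\beta\in(0,1/3]$. There is an $r$-round $\varepsilon$-LDP protocol that has excess risk at most $\alpha$ with probability at least $1-\beta$ and uses*
$$n=\frac{\log(1/\beta)}{\varepsilon^2}\cdot\begin{cases}O\left(\alpha^{-(d-1)/r}\right)&\text{if }2r<d-1,\\ O\left(\alpha^{-2}\log^2(1/\alpha)\right)&\text{if }2r=d-1,\\ O\left(\alpha^{-2}\right)&\text{if }2r>d-1\end{cases}$$
*users. It uses public coins, and each user sends at most one bit.*

For $r=1$ and $d\ge4$, this lowers the exponent of Smith et al. (2017) from $d+1$ to $d-1$. For $r=\lceil d/2\rceil$, it gives the optimal rate with no logarithmic loss, in a number of rounds that does not grow with $n$.

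The second result is a matching lower bound. It allows a user to be queried in every round and places no limit on message length.

**Theorem 2.** *Let $\mathcal W$ be the ball of radius $1/2$ about the origin, and let $\ell(w,(u,y))=|\langle w,u\rangle-y|$, where $\|u\|=1$ and $|y|\le6$. Let $\alpha$ be sufficiently small in terms of $d$. If an $r$-round $\varepsilon$-LDP protocol has excess risk at most $\alpha$ with probability at least $2/3$ for every $P$, then*
$$n=\frac1{\varepsilon^2}\cdot\begin{cases}\Omega\left(\alpha^{-(d-1)/r}\right)&\text{if }2r<d-1,\\ \Omega\left(\alpha^{-2}\log^{1/r}(1/\alpha)\right)&\text{if }2r=d-1,\\ \Omega\left(\alpha^{-2}\right)&\text{if }2r>d-1.\end{cases}$$

Thus, for $2r\ne d-1$, the best excess risk achievable with constant probability is $\Theta\big((n\varepsilon^2)^{-\min\{1/2,\,r/(d-1)\}}\big)$. For $2r=d-1$, the powers of the logarithm do not match. The lower bound there still exceeds $\varepsilon^{-2}\alpha^{-2}$, so in every dimension the fully interactive rate is attainable if and only if $r\ge\lceil d/2\rceil$.

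**Techniques and their sources.** We start from the idea behind the label-private algorithm of Chua et al. (2026). There, the loss is linear in the one-hot vector of the label. A user releases, once, an unbiased estimate of that vector with uncorrelated coordinates. The analyzer chooses its query later, and the noise contributions add in squares.

We apply this idea when the whole loss is private. The one-hot vector is replaced by the coefficients of the loss in the classical hierarchical basis (see Bungartz and Griebel, 2004). Convexity makes these vectors effectively sparse. Since queries can be chosen after the reports arrive, one round supports many steps of an ellipsoid-type method. A potential function shows that $r$ rounds support all the steps.

Several other ingredients have precedents. Our vector randomizer is a Gaussian form of that of Duchi et al. (2013). Pairing a user vector with a query vector, both bounded in $\ell_2$, is the factorization approach of Edmonds et al. (2020). Salehkaleybar et al. (2021) sample a random grid resolution for one-shot optimization of smooth losses under communication limits. Ellipsoidal rounding for optimization from function values goes back to Nemirovski and Yudin (1983). The lower bound combines moment matching, as in Dagan and Feldman (2020), with a chain of hidden locations in the spirit of pointer chasing (Joseph et al., 2020). Its exponent $d-1$ comes from the classical smoothing property of the Radon transform (Natterer, 1986).

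## 2 Preliminaries

**Definition 1 ($r$-round LDP).** In each round of an *$r$-round protocol*, every user sends a possibly empty message from a countable set. The message may depend on the user's data and private coins, on public coins, and on all messages from earlier rounds. The output is a function of the transcript and the public coins. The protocol is *$\varepsilon$-LDP* if, for every value of the public coins, changing one user's data changes the probability of each transcript by a factor of at most $e^\varepsilon$.

The case $r=1$ is the non-interactive model. We write $a\lesssim b$ for $a=O(b)$, $a\asymp b$ for $a=\Theta(b)$, and $a\vee b$ for $\max\{a,b\}$. The Euclidean ball of radius $t$ about the origin is $\mathbb B_t$. The letter $E$ always denotes an ellipsoid centered at the origin.

**Definition 2 (Widths).** For a convex body $K\subset\mathbb R^d$, let $a_i(K)$ be the largest radius of a $(d-i+1)$-dimensional Euclidean ball contained in $K$. For $\rho>0$, let
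$$\Gamma_K(\rho)=\prod_{i=2}^d\frac{a_i(K)\vee\rho}{\rho}.$$

The widths $a_1\le\dots\le a_d$ are translation invariant, homogeneous, and monotone under inclusion. For an ellipsoid they are the semi-axes, by the Courant–Fischer theorem. Note that $\Gamma_K$ omits the smallest width.

We use two classical facts (see Matoušek, 2002).

- *John's theorem.* Every convex body $H$ has a *John pair* $(c,E)$, meaning $c+E\subseteq H\subseteq c+dE$.
- *The centerpoint theorem.* For any $m$ points in $\mathbb R^d$, there is a point such that every closed halfspace containing it contains at least $m/(d+1)$ of them.

## 3 LDP Algorithm for SCO

We may assume $d\ge2$ by adding a dummy coordinate. We may also assume $r\le d$, so constants are allowed to depend on $r$. Translate so that $0\in\mathcal W$, and extend the loss to $\mathbb R^d$ by
$$f_z(x)=\frac13\Big(\min_{w\in\mathcal W}\{\ell(w,z)+\|x-w\|\}-\ell(0,z)+2\operatorname{dist}(x,\mathcal W)\Big).$$
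This function is convex and $1$-Lipschitz. It equals $(\ell(\cdot,z)-\ell(0,z))/3$ on $\mathcal W$, and $f_z(x)\ge f_z(\operatorname{Proj}_{\mathcal W}x)+\operatorname{dist}(x,\mathcal W)/3$ everywhere. Define
$$F=\mathbb E_{z\sim P}f_z,\qquad S(\Delta)=\{x\in\mathbb R^d:F(x)\le\min F+\Delta\}.$$
Then $\mathbb B_{1/2}\subseteq S(1)\subseteq\mathbb B_4$. Contracting toward a minimizer shows that
$$S(t\Delta)\text{ contains a translate of }tS(\Delta)\qquad(0<t\le1).\tag{1}$$
A point of $S(\alpha)$ projects to a point of $\mathcal W$ with excess risk at most $3\alpha$. After changing $\alpha$ by a constant factor, it suffices to find a point of $S(\alpha)$, where $\alpha=2^{-J}$ for an integer $J\ge1$.

Set $\nu=(d-1)/r$, $\delta=|\nu-2|/(3d)$ and $b=\lceil\log_2(32\sqrt d)\rceil$. Define a distribution on scales by
$$p_s=Z^{-1}\,2^{-\delta\min_{0\le k\le r}|s-kJ/r|},\qquad s=0,\dots,J+b.$$
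The normalizing constant $Z$ is $O(1)$ if $\nu\ne2$, and $O(J)$ if $\nu=2$. Let $N_*=\alpha^{-\max\{2,\nu\}}$ if $\nu\ne2$, and $N_*=\alpha^{-2}J^2$ if $\nu=2$.

### 3.1 The randomizer

Suppose a user holds a vector $v$ with $\|v\|\le M$. Let $\xi$ be a public standard Gaussian vector of the same dimension. The user sends a bit $\sigma\in\{\pm1\}$ with
$$\mathbb E[\sigma\mid\xi]=\frac{\varepsilon\|v\|}{3M}\operatorname{sign}\langle\xi,v\rangle.\tag{2}$$
This is $\varepsilon$-LDP, because $(1+\varepsilon/3)/(1-\varepsilon/3)\le e^\varepsilon$. The vector $\hat v=(3M/\varepsilon)\sqrt{\pi/2}\,\sigma\xi$ satisfies
$$\mathbb E\hat v=v,\qquad\mathbb E\langle\hat v,\psi\rangle^2=\frac{9\pi M^2}{2\varepsilon^2}\|\psi\|^2\quad\text{for every }\psi.\tag{3}$$

We now choose $v$. Fix a scale $s\ge0$ and write $\rho=2^{-s}$. For $y\in\rho\mathbb Z^d$, let $\Lambda_{s,y}(x)=\prod_i(1-|x_i-y_i|/\rho)_+$. Let $I_sf=\sum_yf(y)\Lambda_{s,y}$ be the multilinear interpolant of $f$, and put $I_{-1}f=0$.

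Let $K'\subseteq K\subseteq\mathbb B_{O(1)}$ be ellipsoids with arbitrary centers. Let $Y_s$ be the finite set of $y$ for which $\Lambda_{s,y}$ is not identically zero on $K$. Define the user vector and the query vector by
$$v_s(z)=\big(f_z(y)-I_{s-1}f_z(y)\big)_{y\in Y_s},\qquad\psi_s(K')=\big(\operatorname{avg}_{K'}\Lambda_{s,y}\big)_{y\in Y_s},$$
where $\operatorname{avg}$ denotes the uniform average. Since $I_sI_{s-1}=I_{s-1}$,
$$\langle v_s(z),\psi_s(K')\rangle=\operatorname{avg}_{K'}(I_sf_z-I_{s-1}f_z).\tag{4}$$

**Lemma 1.** *We have $\|v_s(z)\|^2\lesssim\rho^2\,\Gamma_K(\rho)$ and $\|\psi_s(K')\|^2\lesssim1/\Gamma_{K'}(\rho)$.*

*Proof.* Write $f=f_z$. The vector $v_0$ has $O(1)$ entries, each of size $O(1)$. Now let $s\ge1$. The value $I_{s-1}f(y)$ is the average of $f(y+\rho e)$ over a set of vectors $e\in\{0,\pm1\}^d$ that is closed under negation. Hence $\|v_s\|_\infty\le\sqrt d\rho$, and
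$$|v_s(z)_y|\le\sum_{e\in\{0,\pm1\}^d\setminus\{0\}}\big[f(y+\rho e)-2f(y)+f(y-\rho e)\big].$$
Each bracket is nonnegative by convexity. Fix $e$. Along a grid line $y+\rho e\mathbb Z$, the brackets telescope, so their sum is at most $2\sqrt d\rho$.

We count the grid lines in direction $e$ that meet $Y_s$. For an integer vector $m$ not parallel to $e$, we have $\|m\|^2\|e\|^2-\langle m,e\rangle^2\ge1$. Distinct lines therefore project to points of $e^\perp$ at distance at least $\rho/\sqrt d$. The set $Y_s+\mathbb B_\rho$ lies in a box with sides $O(a_i(K)\vee\rho)$. The projection of this box has volume at most its surface area, which is $O(\rho^{d-1}\Gamma_K(\rho))$. So there are $O(\Gamma_K(\rho))$ such lines, and $\|v_s\|_1\lesssim\rho\,\Gamma_K(\rho)$. The first claim follows from $\|v_s\|^2\le\|v_s\|_1\|v_s\|_\infty$.

The entries of $\psi_s$ are nonnegative and sum to one. Thus
$$\|\psi_s\|^2\le\|\psi_s\|_\infty\le\max_y\frac{\operatorname{vol}\big(K'\cap(y+\mathbb B_{\sqrt d\rho})\big)}{\operatorname{vol}K'}\lesssim\prod_{i=1}^d\frac{\min\{a_i(K'),\rho\}}{a_i(K')}\le\frac1{\Gamma_{K'}(\rho)}.\qquad\blacksquare$$

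A *report on $K$* is produced as follows, with independent coins for each user. Public coins select $s\sim p$. The user applies (2) to $v_s(z)$, with $M^2$ equal to the bound in Lemma 1.

The analyzer may later choose any ellipsoid $K'\subseteq K$ and any $j\le J$, and compute
$$X=\mathbf 1\{s\le j+b\}\,\langle\hat v,\psi_s(K')\rangle/p_s.\tag{5}$$
By (3) and (4), $\mathbb EX=\operatorname{avg}_{K'}I_{j+b}F$. Since $F$ is $1$-Lipschitz, $|I_sF-F|\le\sqrt d\,2^{-s}$. Together with Lemma 1, this gives
$$\big|\mathbb EX-\operatorname{avg}_{K'}F\big|\le\frac{2^{-j}}{32},\qquad\mathbb EX^2\lesssim\frac1{\varepsilon^2}\sum_{s=0}^{j+b}\frac{4^{-s}}{p_s}\cdot\frac{\Gamma_K(2^{-s})}{\Gamma_{K'}(2^{-s})}.\tag{6}$$

### 3.2 The analyzer

Let $C=32d$. Say that $(c,E)$ *fits* a set $S$ if $c+E\subseteq S\subseteq c+CE$. For any pair $(c,E)$, a volume argument gives a net $\mathcal N(c,E)\subseteq c+CE$ of size $O(1)$ with $c+CE\subseteq\mathcal N(c,E)+E/32$.

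**Lemma 2.** *Suppose $(c,E)$ fits $S(\Delta)$. For each $x\in\mathcal N=\mathcal N(c,E)$, let $Q(x)$ be within $\Delta/16$ of $\operatorname{avg}_{x+E/32}F$. Then*
$$H=\operatorname{conv}\{x\in\mathcal N:Q(x)\le\min Q+\Delta/4\}$$
*is a convex body, and any John pair of $H$ fits $S(\Delta/2)$.*

*Proof.* Subtract a constant from $F$ and $Q$ so that $\min F=0$. Then $\min Q\ge-\Delta/16$. By (1), the set $T=S(\Delta/8)$ contains $u+E/8$ for some $u$.

Let $y\in(T+u)/2$. By convexity, $y+E/16\subseteq T$. Choose $x\in\mathcal N$ with $y\in x+E/32$. Then $x+E/32\subseteq T$, so $Q(x)\le3\Delta/16$ and $x\in H$. Therefore
$$H+E/32\ \supseteq\ (T+u)/2\ \supseteq\ T/4+3u/4+E/32.$$
Comparing support functions gives $H\supseteq T/4+3u/4$. By (1), $H$ contains a translate of $S(\Delta/2)/16$.

We have also shown that $\min Q\le3\Delta/16$. By Jensen's inequality, each point $x$ selected in the definition of $H$ satisfies $F(x)\le Q(x)+\Delta/16\le\Delta/2$. Hence $H\subseteq S(\Delta/2)$.

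For a John pair $(c',E')$ of $H$, it follows that $c'+E'\subseteq S(\Delta/2)$ and
$$S(\Delta/2)-c'\subseteq S(\Delta/2)-S(\Delta/2)\subseteq16(H-H)\subseteq32dE'.\qquad\blacksquare$$

The algorithm applies Lemma 2 a total of $J$ times, producing pairs $(c_j,E_j)$. It opens a new round only when the reports in hand become too noisy. If the current round was opened at step $j_0$, the noise at step $j$ is measured by
$$\hat V(j_0,j)=\sum_{s=0}^{j+b}\frac{4^{j-s}}{p_s}\cdot\frac{\Gamma_{E_{j_0}}(2^{-s})}{\Gamma_{E_j}(2^{-s})}.$$

> **Algorithm 1: LDP SCO in $r$ rounds.**
>
> **Parameters:** constants $C_1,C_2,C_3\ge1$ depending on $d$, and $N=C_1N_*$.
>
> 1. Set $(c_0,E_0)=(0,\mathbb B_{1/2})$.
> 2. For $j=0,\dots,J-1$:
>    - (a) If $j=0$ or $\hat V(j_0,j)>N$, open a round. Set $j_0=j$ and $K=c_j+3C^2E_j$. Collect reports on $K$ from $\lceil C_3N/\varepsilon^2\rceil$ new users.
>    - (b) Take the next $m_j=\big\lceil C_2\varepsilon^{-2}(N\hat V(j_0,j))^{1/2}\big\rceil$ unread reports of the current round. For each $x\in\mathcal N(c_j,E_j)$, let $Q(x)$ be the mean of (5) over these reports, with $K'=x+E_j/32$.
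>    - (c) Compute $(c_{j+1},E_{j+1})$ as in Lemma 2, with $\Delta=2^{-j}$.
> 3. Return $\operatorname{Proj}_{\mathcal W}(c_J)$.

The algorithm aborts and returns $0$ if it would open round $r+1$ or run out of reports. It also aborts if $c_j+E_j\not\subseteq\mathbb B_4$, if some $K'\not\subseteq K$, or if $H$ has empty interior. Every user applies (2) at most once, so the protocol is $\varepsilon$-LDP.

### 3.3 Counting rounds

The sublevel sets of $F$ may shrink at very different speeds in different directions. To track this, let $A_i(\Delta)=\min\{1,a_i(S(\Delta))\}$ for $\Delta\in[\alpha,1]$. The set $S(1)$ contains a unit ball around a minimizer, so $A_i(1)=1$. The function $A_i$ is nondecreasing, and $A_i(\Delta)/\Delta$ is nonincreasing by (1). In particular, $A_i$ is continuous.

For $\alpha\le\Delta\le D\le1$, define
$$G_{D,\Delta}(\rho)=\prod_{i=2}^d\frac{A_i(D)\vee\rho}{A_i(\Delta)\vee\rho},\qquad V(D,\Delta)=\sum_{0\le s\le b+\log_2(1/\Delta)}\frac{4^{-s}}{p_s\Delta^2}\,G_{D,\Delta}(2^{-s}).$$
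Comparing term by term,
$$V(D,\Delta)\le(\Delta'/\Delta)^2\,V(D',\Delta')\qquad\text{if }\Delta'\le\Delta\le D\le D'.\tag{7}$$

The next lemma splits $[\alpha,1]$ into $r$ intervals that each cost one round. The algorithm does not need to know these intervals.

**Lemma 3.** *There exist $1=D_0\ge D_1\ge\dots\ge D_r=\alpha$ with $V(D_{k-1},D_k)\lesssim N_*$ for all $k$.*

*Proof.* Define $\mu_i\in[0,1]$ by $A_i(\alpha)=\alpha^{1-\mu_i}$, and let $\mu=\mu_d=\max_i\mu_i$. The monotonicity of $A_i(\Delta)/\Delta$ gives
$$\Delta\le A_i(\Delta)\le\alpha^{-\mu_i}\Delta.\tag{8}$$
If $\nu\le2$, put $q=\nu'=\nu$. If $\nu>2$, put
$$\gamma=(\nu-2)/3=d\delta,\qquad q=2+\gamma,\qquad\nu'=\nu-\delta\mu,$$
so that $\nu'-q\ge\gamma$. In both cases $\nu'\ge q>0$. Define the potential
$$\Phi(\Delta)=\sum_{i=2}^d\frac{\log_\alpha A_i(\Delta)}{\nu'-q\mu_i}.$$
A denominator can vanish only if $\mu_i=1$. In that case $A_i\equiv1$, and we take the term to be zero. The function $\Phi$ is continuous and nonincreasing, and $\Phi(1)=0$.

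*Step 1: $\Phi(\alpha)\le r$.* The $i$th numerator lies in $[0,1-\mu_i]$, and its denominator is at least $\nu'(1-\mu_i)$. So every term lies in $[0,1/\nu']$. This proves the claim for $\nu\le2$. For $\nu>2$, the term $i=d$ of $\Phi(\alpha)$ equals
$$\frac1{\nu'}\Big(1-\frac{(\nu'-q)\mu}{\nu'-q\mu}\Big)\le\frac{1-\gamma\mu/\nu}{\nu'}\le\frac{1-r\delta\mu}{\nu'}.$$
Hence $\Phi(\alpha)\le(d-1-r\delta\mu)/\nu'=r$.

For $1\le k\le r$, choose $D_k$ with $\Phi(D_k)=k$ if $k<\Phi(\alpha)$, and set $D_k=\alpha$ otherwise. Then $D_r=\alpha$. Fix $k$, and write $D=D_{k-1}$ and $\Delta=D_k$. We have $\Phi(\Delta)-\Phi(D)\le1$.

*Step 2: for $0<\rho\le1$,*
$$G_{D,\Delta}(\rho)\le B:=\alpha^{-\nu'}(\Delta/\rho)^q.\tag{9}$$
Note that $B\ge\alpha^{q-\nu'}\ge1$. Let $\phi_i$ be the contribution of term $i$ to $\Phi(\Delta)-\Phi(D)$. Then $\sum_i\phi_i\le1$ and $0\le q\phi_i\le1$. By (8),
$$\frac{A_i(D)}{A_i(\Delta)}=\big(\alpha^{-\nu'}\alpha^{q\mu_i}\big)^{\phi_i}\le B^{\phi_i}\Big(\frac\rho{A_i(\Delta)}\Big)^{q\phi_i}\le B^{\phi_i}\,\frac{A_i(\Delta)\vee\rho}{A_i(\Delta)}.$$
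Thus $A_i(D)\vee\rho\le B^{\phi_i}(A_i(\Delta)\vee\rho)$. Multiplying over $i$ proves (9).

*Step 3: summing over scales.* First let $\nu\le2$. We have $1/p_s\le Z2^{\delta s}$ and $\Delta\ge\alpha$, so (9) gives
$$V(D,\Delta)\le Z\alpha^{-2}\sum_{s=0}^{J+b}2^{-(2-\nu-\delta)s}\lesssim N_*.$$

Now let $\nu>2$, and write $\Delta=\alpha^t$. We claim that $|t-k'/r|\le\mu$ for some $k'\in\{0,\dots,r\}$. If $\Delta=\alpha$, take $k'=r$. Otherwise $\Phi(\Delta)=k$. By (8), the numerators in $\Phi(\Delta)$ lie in $[t-\mu,t]$. The denominators lie in $[\nu(1-\mu),\nu]$, because $\delta+q\le\nu$. Therefore $r(t-\mu)\le k$ and $(1-\mu)k\le rt$, so $k'=k$ works.

The claim implies $1/p_s\le Z\alpha^{-\delta\mu}2^{\delta|s-tJ|}$. Combining this with (9),
$$V(D,\Delta)\le Z\alpha^{-\nu'-\delta\mu}\sum_{s\le tJ+b}2^{\gamma(s-tJ)+\delta|s-tJ|}\lesssim\alpha^{-\nu},$$
since $\nu'+\delta\mu=\nu$ and $\delta\le\gamma/2$. $\blacksquare$

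*Proof of Theorem 1.* Say that step $j$ *errs* if some $Q(x)$ differs from $\operatorname{avg}_{x+E_j/32}F$ by more than $2^{-j}/16$. We examine the steps up to and including the first one that errs. By Lemma 2, at each such step $(c_j,E_j)$ fits $S(2^{-j})$. Hence $a_i(E_j)\asymp A_i(2^{-j})$, and
$$\hat V(j_0,j)\asymp V(2^{-j_0},2^{-j}).\tag{10}$$
Also $c_j+E_j\subseteq c_{j_0}+CE_{j_0}$, which implies $E_j\subseteq CE_{j_0}$. Each query set therefore satisfies $K'\subseteq c_j+(C+1)E_j\subseteq K$. So none of the geometric abort conditions occurs before an error.

*Rounds.* By (7), (10) and Lemma 3, we can fix $C_1$ so that $\hat V(j_0,j)\le N$ whenever $2^{-j_0}$ and $2^{-j}$ lie in a common interval $[D_k,D_{k-1}]$. Suppose round $k$ opens at a step with $2^{-j_0}\le D_{k-1}$, as is true for $k=1$. Then round $k+1$ can open only at a step with $2^{-j}<D_k$. Since $D_r=\alpha$, induction shows that round $r+1$ is never needed. The choice of $C_1$ also gives $\hat V(j,j)\le N$, so $\hat V(j_0,j)\le N$ always holds in line (b).

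*Reports.* Let $j_1$ be the last examined step of a round opened at $j_0$. By (7) and (10),
$$\sum_{j=j_0}^{j_1}\hat V(j_0,j)^{1/2}\lesssim\sum_{j\le j_1}2^{j-j_1}\hat V(j_0,j_1)^{1/2}\lesssim\sqrt N.\tag{11}$$
The term $s=0$ shows that $\hat V\gtrsim1$, so rounding $m_j$ up costs only a constant factor. The round thus reads $O(C_2N/\varepsilon^2)$ reports. These are available if $C_3/C_2$ is large enough.

*Errors.* Condition on everything read before step $j$. The unread reports are still independent reports on $K$. By (6), Chebyshev's inequality and a union bound over the net, step $j$ errs with conditional probability
$$O\Big(\frac{\hat V(j_0,j)}{\varepsilon^2m_j}\Big)=O\Big(\frac1{C_2}\sqrt{\hat V(j_0,j)/N}\Big).$$
By (11), these bounds sum to $O(r/C_2)$ along every execution. For large $C_2$, the probability of any error is at most $1/(2d+2)$. If no step errs, then $c_J\in S(\alpha)$. The algorithm uses $O(N_*/\varepsilon^2)$ users.

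*Confidence.* Run $m=O(\log(1/\beta))$ independent copies in parallel, and return a centerpoint of their outputs. By Hoeffding's inequality, with probability at least $1-\beta$, fewer than $m/(d+1)$ copies fail. In that event no hyperplane strictly separates the centerpoint from the successful outputs. It therefore lies in their convex hull and has the required excess risk. $\blacksquare$

## 4 Lower Bound

The case $2r>d-1$ follows from a known testing bound.

**Theorem 3 (Joseph et al., 2019).** *Let $\varepsilon\le1$. An $\varepsilon$-LDP protocol with any number of rounds that distinguishes $P^{\otimes n}$ from $P'^{\otimes n}$ with probability at least $2/3$ has $n=\Omega\big(\varepsilon^{-2}\,\mathrm{TV}(P,P')^{-2}\big)$.*

Take $u=e_1$ and $y\in\{\pm1\}$ with mean $\pm4\alpha$. The population loss is $1\mp4\alpha w_1$, so any point with excess risk at most $\alpha$ reveals the sign. Theorem 3 gives $n=\Omega(\varepsilon^{-2}\alpha^{-2})$.

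From now on, assume $2r\le d-1$. We hide the minimizer at the end of a chain $\theta_1,\dots,\theta_{r+1}$ of increasingly precise locations. A protocol can learn about $\theta_{k+1}$ only after it has located $\theta_k$. The notation below is independent of Section 3.

### 4.1 The hard distributions

Fix a bounded even function $\kappa$, supported on $3\le|y|\le4$, with $\int\kappa=1$ and $\int y^j\kappa(y)\,dy=0$ for $1\le j\le d$. It exists because monomials are linearly independent on this set, and symmetrizing preserves the conditions. By Taylor expansion, its Fourier transform satisfies
$$|1-\hat\kappa(\omega)|\lesssim\min\{1,|\omega|^d\}.\tag{12}$$
Let $\kappa_t(y)=\kappa(y/t)/t$ and $\tau=1/(10\|\kappa\|_\infty)$. Let $U_t$ be the uniform distribution on $\{t\le|y|\le6t\}$, and let $U_0$ be the point mass at $0$. With $u$ uniform on the unit sphere, put $\bar\alpha=16\alpha/(\tau^{r+1}\,\mathbb E|u_1|)$.

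We choose a ratio $h$ as follows.

- If $2r<d-1$, let $M=1$ and $h=\bar\alpha^{1/r}$.
- If $2r=d-1$, let $M=\lfloor\log_2(1/\bar\alpha)/(2r)\rfloor$, and draw $h$ uniformly from $\{2^{-M-1},\dots,2^{-2M}\}$.

Set
$$h_0=1,\qquad h_k=M^{1/(d-1)}h^k\ \ (1\le k\le r),\qquad h_{r+1}=0,\qquad\lambda=\bar\alpha/h_r\le1.$$
For small $\alpha$, we have $h_k\le h_{k-1}/6$ for all $k$. In both cases the following quantity is deterministic:
$$\eta:=\lambda^2h^{d-1}=\bar\alpha^{(d-1)/r}M^{-1/r}.\tag{13}$$

Draw $\zeta_1,\dots,\zeta_{r+1}$ uniformly from $\mathbb B_{1/4}$, independently of each other and of $h$. Let $\theta_0=0$ and $\theta_k=\theta_{k-1}+h_{k-1}\zeta_k$. Then
$$\|\theta_l-\theta_k\|\le h_k/2\qquad\text{for }l\ge k.\tag{14}$$
In particular, every $\theta_k$ lies in $\mathcal W$.

Define the signed measures $g_k=U_{h_k}-U_{h_k}*\kappa_{h_{k-1}}$. For $0\le m\le r+1$, let $P_m$ be the law of $(u,y)$ in which $u$ is uniform on the sphere and the conditional law of $y$ is
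$$U_1+\lambda\sum_{k=1}^m\tau^k\,g_k(\,\cdot-\langle u,\theta_k\rangle).\tag{15}$$

**Lemma 4.** *Each $P_m$ is a probability distribution with $|y|\le6$. Under $P_{r+1}$, every $w$ with excess risk at most $\alpha$ satisfies $\|w-\theta_{r+1}\|\le h_r/16$.*

*Proof.* Each $g_k$ has total mass zero. Its subtracted part $U_{h_k}*\kappa_{h_{k-1}}$ is supported on $2h_{k-1}\le|y|\le5h_{k-1}$, with density at most $\|\kappa\|_\infty/h_{k-1}$ in absolute value. Its contribution to (15) thus has density at most $\lambda\tau^{k-1}/(10h_{k-1})$ in absolute value. By (14), this contribution is dominated by the copy of $U_{h_{k-1}}$ centered at $\langle u,\theta_{k-1}\rangle$ in the preceding term. So (15) is nonnegative. The bound $|y|\le6$ follows from these supports and (14).

If an even signed measure $g$ is supported on $|y|\ge t$, then $\int|a-y|\,g(dy)$ is constant for $|a|\le t$. Suppose $\|w-\theta_{r+1}\|\le h_r/2$. By (14), $\|w-\theta_k\|\le h_k$ for all $k\le r$. So every component of (15) contributes a constant to the loss, except for the point mass $U_{h_{r+1}}$. On this ball,
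$$\mathcal L(w,P_{r+1})-\mathcal L(\theta_{r+1},P_{r+1})=\lambda\tau^{r+1}\,\mathbb E|\langle u,w-\theta_{r+1}\rangle|=\frac{16\alpha}{h_r}\|w-\theta_{r+1}\|.$$
By convexity, the left side is at least the last expression for every $w$. $\blacksquare$

### 4.2 One link per round

Write $P\phi=\mathbb E_{z\sim P}\,\phi(z)$. Let $\mathcal F_0$ be the trivial $\sigma$-field. For $k\ge1$, let $\mathcal F_k$ be generated by $h,\zeta_1,\dots,\zeta_k$. Then $P_k$, $\theta_k$ and $h_k$ are determined by $\mathcal F_k$.

**Lemma 5.** *Let $1\le k\le r$ and $k\le m\le r+1$. For every fixed measurable $\phi$ with $|\phi|\le1$,*
$$\mathbb E\big[(P_m\phi-P_k\phi)^2\mid\mathcal F_{k-1}\big]\lesssim\eta.$$

*Proof.* We have $P_m\phi-P_k\phi=\lambda\sum_{l=k+1}^m\tau^l\Psi_l(\theta_l)$, where
$$\Psi_l(\theta)=\mathbb E_u\int\phi(u,y+\langle u,\theta\rangle)\,g_l(dy).$$
There are at most $r$ terms, so it suffices to bound each one. Set $\phi(u,y)$ to zero whenever $|y-\langle u,\theta_{k-1}\rangle|>6h_{k-1}$. This modification is determined by $\mathcal F_{k-1}$. It leaves $\Psi_l(\theta_l)$ unchanged, by (14) and the support of $g_l$. With $\hat\phi$ denoting the Fourier transform in $y$, Plancherel's theorem now gives
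$$\mathbb E_u\int|\hat\phi(u,\omega)|^2d\omega\lesssim h_{k-1}.\tag{16}$$

We next prove the Radon transform estimate
$$\int_{\mathbb R^d}\Psi_l(\theta)^2d\theta\lesssim\mathbb E_u\int|\hat\phi(u,\omega)|^2\,|\hat g_l(\omega)|^2\,|\omega|^{1-d}d\omega.\tag{17}$$
Let $\chi$ be bounded and compactly supported on $\mathbb R^d$. Let $\chi_u$ be the density of the image of $\chi(\theta)d\theta$ under $\theta\mapsto\langle u,\theta\rangle$, so that $\hat\chi_u(\omega)=\hat\chi(\omega u)$. By Fubini's and Plancherel's theorems,
$$\Big|\int\chi\Psi_l\Big|=\Big|\mathbb E_u\int\phi(u,y)\,(\chi_u*g_l)(y)\,dy\Big|\lesssim\mathbb E_u\int|\hat\phi(u,\omega)|\,|\hat g_l(\omega)|\,|\hat\chi(\omega u)|\,d\omega.$$
In polar coordinates, $\mathbb E_u\int|\hat\chi(\omega u)|^2|\omega|^{d-1}d\omega\asymp\|\chi\|_2^2$. The Cauchy–Schwarz inequality and duality give (17).

Let $H(t)=\min\{|t|,1/|t|\}$. Since $h_{l-1}\le h_k$, (12) implies
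$$|\hat g_l(\omega)|^2|\omega|^{1-d}\lesssim h_k^{d-1}\min\{|h_k\omega|^{1-d},|h_k\omega|^{d+1}\}\le h_k^{d-1}H(h_k\omega).$$
Given $h$ and all the $\zeta_i$ other than $\zeta_k$, the point $\theta_l$ is uniform on a ball of radius $h_{k-1}/4$. Its density is therefore $O(h_{k-1}^{-d})$, and (17) yields
$$\mathbb E\big[\lambda^2\Psi_l(\theta_l)^2\mid\mathcal F_{k-1}\big]\lesssim\frac1{h_{k-1}}\,\mathbb E_u\int|\hat\phi(u,\omega)|^2\;\mathbb E\Big[\lambda^2\Big(\frac{h_k}{h_{k-1}}\Big)^{d-1}H(h_k\omega)\,\Big|\,\mathcal F_{k-1}\Big]d\omega.$$

For $k\ge2$, the inner expectation is at most $\eta$, by (13) and $H\le1$. For $k=1$, it equals $M\eta\,\mathbb EH(h_1\omega)$. This is at most $4\eta$, because $h_1$ is uniform on $M$ terms of a geometric progression with ratio $2$, and $\sum_{j\in\mathbb Z}H(2^jt)\le4$ for all $t$. The lemma now follows from (16). $\blacksquare$

Fix a protocol and a value of its public coins. Let $\Pi_k(P)$ be the law of the first $k$ rounds of the transcript when the data are drawn from $P^{\otimes n}$.

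**Lemma 6.** *We have $\mathbb E\,\mathrm{TV}\big(\Pi_r(P_{r+1}),\Pi_r(P_r)\big)\lesssim\sqrt{n\varepsilon^2\eta}$.*

*Proof.* Fix $1\le k\le r$ and a possible transcript $t$ of the first $k-1$ rounds. By privacy, the set of possible transcripts does not depend on the data.

Consider one user, holding $z$. Let $a(z)$ be the probability that this user sends its messages in $t$ when shown the preceding parts of $t$. Let $b_o(z)$ be the probability that it does so and then sends $o$ in round $k$. Discard the messages $o$ with $b_o\equiv0$.

The probability of a transcript is a product of such factors, one per user. Fix a reference point $z_0$. Privacy implies that $\tilde a=a/a(z_0)$ and $\tilde b_o=b_o/b_o(z_0)$ take values in $[e^{-\varepsilon},e^\varepsilon]$. The product form also shows that, under $P^{\otimes n}$ and given $t$, the messages of round $k$ are independent. Our user sends $o$ with probability
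$$\pi(o)\,\frac{P\tilde b_o}{P\tilde a},\qquad\text{where }\pi(o)=\frac{b_o(z_0)}{a(z_0)}.$$
Here $\pi$ is a probability distribution that does not depend on $P$.

Both $P\tilde a$ and $P\tilde b_o$ lie in $[1/e,e]$. The $\chi^2$-divergence between this user's message laws under $P_m$ and $P_k$ is therefore at most a constant times
$$(P_m\tilde a-P_k\tilde a)^2+\sum_o\pi(o)\,(P_m\tilde b_o-P_k\tilde b_o)^2.$$
The KL divergence is no larger. The functions $\tilde a-1$ and $\tilde b_o-1$ are bounded by $2\varepsilon$. By Lemma 5, for $m\ge k$ the display has conditional expectation $O(\varepsilon^2\eta)$ given $\mathcal F_{k-1}$.

Let $R_t(P)$ be the joint law of all round-$k$ messages given $t$. Summing the KL divergences over users, and applying Pinsker's and Jensen's inequalities, we get
$$\mathbb E\big[\mathrm{TV}(R_t(P_m),R_t(P_k))\mid\mathcal F_{k-1}\big]\lesssim\sqrt{n\varepsilon^2\eta}\qquad\text{for every }t.\tag{18}$$

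Now let $e_k=\max_{k\le m\le r+1}\mathbb E\,\mathrm{TV}(\Pi_k(P_m),\Pi_k(P_k))$, so that $e_0=0$. Define a hybrid law $\Pi'(P)$ by drawing $t\sim\Pi_{k-1}(P_{k-1})$ and then drawing round $k$ from $R_t(P)$. For each $m\ge k$,
$$\mathbb E\,\mathrm{TV}(\Pi_k(P_m),\Pi'(P_m))\le e_{k-1}.$$
The law of $t$ in the hybrid is determined by $\mathcal F_{k-1}$. So (18) gives $\mathbb E\,\mathrm{TV}(\Pi'(P_m),\Pi'(P_k))\lesssim\sqrt{n\varepsilon^2\eta}$. By the triangle inequality,
$$e_k\le2e_{k-1}+O\big(\sqrt{n\varepsilon^2\eta}\big).$$
Since $r<d$, iterating proves the lemma. $\blacksquare$

*Proof of Theorem 2.* The case $2r>d-1$ was settled above. Otherwise, run the protocol on the random distribution $P_{r+1}$. By Lemma 4, the event $\|\hat w-\theta_{r+1}\|\le h_r/16$ has probability at least $2/3$.

Suppose the protocol is run on $P_r$ instead. Given $\mathcal F_r$ and the output $\hat w$, the point $\theta_{r+1}$ is then uniform on a ball of radius $h_r/4$. So the same event has probability at most $4^{-d}$.

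Averaging Lemma 6 over the public coins gives $2/3-4^{-d}\lesssim\sqrt{n\varepsilon^2\eta}$. By (13),
$$n\gtrsim\varepsilon^{-2}\alpha^{-(d-1)/r}M^{1/r}.$$
Finally, $M=1$ if $2r<d-1$, and $M\asymp\log(1/\alpha)$ if $2r=d-1$. $\blacksquare$

## 5 Conclusion and Open Questions

We determined the optimal exponent of locally private SCO for every fixed dimension and every number of rounds. The bounds match up to constants when $2r\ne d-1$. In all dimensions, exactly $\lceil d/2\rceil$ rounds are needed for the fully interactive rate.

Three questions remain. First, when $2r=d-1$, we place the power of the logarithm only between $1/r$ and $2$. Second, our constants grow rapidly with $d$, so the results do not describe the regime in which $d$ grows with $1/\alpha$. Third, our hard loss is not smooth, and the exponent for smooth losses may be smaller.
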